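\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Neci}{Ne\v{c}iporuk\xspace}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\IWC}{\mathrm{IWC}}
\newcommand{\POW}{\mathrm{POW}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\NBP}{\mathbf{NBP}}
\newcommand{\PBP}{{\oplus}\mathbf{BP}}
\newcommand{\LNBP}{\mathbf{LNBP}}
\newcommand{\LNBF}{\mathbf{LL}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\bin}{bin}

\begin{document}

\title{Parity branching programs beyond the limit of\\ Ne\v{c}iporuk's lower bound method}
\author{Claude}
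\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parity branching programs for Element Distinctness are shown to require size
$\Omega(n^{3/2}/\sqrt{\log n})$. The best explicit lower bound for this model
had been $\Omega(n^{3/2}/\log n)$ since 1993, and Beame, Grosshans, McKenzie
and Segoufin proved that \Neci's method cannot exceed it. The proof replaces the
number of subfunctions on a block by their Hilbert function. The new bound is
the best that this graded method can give, whereas no monotone use of subfunction
counts, even on overlapping blocks, passes the old limit. The method also yields
an explicit function with nondeterministic branching programs of linear size and
parity branching program size $\Theta(n^{5/4})$. Finally, improved lower bounds
are given for formulas and branching programs with any sublinear number of
nondeterministic bits.
\end{abstract}

\section{Introduction}

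For several unrestricted models of computation, the strongest explicit lower
bounds come from one argument, published by \Neci\ in 1966~\cite{ne66}. The
variables are divided into blocks. If a function has many subfunctions on a
block, then a large part of any device computing it must be devoted to that
block.

The argument gives $\Omega(n^2/\log n)$ for formulas over the full binary basis
and $\Omega(n^2/\log^2 n)$ for deterministic branching programs.
Pudl\'ak~\cite{pu87} obtained $\Omega(n^{3/2}/\log n)$ for nondeterministic
branching programs. Karchmer and Wigderson~\cite{kw93}, crediting Pudl\'ak,
recorded the same bound for \emph{parity} branching programs, which accept when
the number of accepting paths is odd. This has remained the best bound for
general parity programs. Until the recent work of Volk~\cite{vo26} it was even the
best bound for read-once parity programs.

Beame, Grosshans, McKenzie and Segoufin~\cite{bgms16} gave an abstract definition
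of \Neci's method and determined its limits. Their main theorem says that, for
any function, any partition and any valid way of turning subfunction counts into
costs, the resulting bound for nondeterministic or parity programs is
$O(n^{3/2}/\log n)$. For formulas and programs with $\Delta$ nondeterministic
bits, they show that the method deteriorates exponentially in $\Delta$. They end
by asking whether more can be achieved when the costs need only be valid for a
restricted class of functions.

In this paper we pass the limit for parity programs. The classical argument
notes that a program with $s$ vertices on a block has $O(s^2)$ arcs once the other
variables are fixed, and it treats all these arcs alike. But most potential arcs
jump far ahead in a topological order, and a single path can use only a few long
arcs. To take advantage of this, we regard the arcs as indeterminates, weighted
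by the length of their jump. Each entry of the truth table of a subfunction is then a
polynomial of weight $s+1$, and the products of $d$ entries span a space of
dimension $2^{O(s\sqrt d)}$. When $d$ is much smaller than $s^2$, this is much
less than $2^{s^2}$. We therefore gain whenever the subfunctions can be told
apart by products of few entries, as those of Element Distinctness can.

Bounding the span of products by counting monomials is an idea from algebraic
complexity. It is due to Shoup and Smolensky~\cite{ss97} and also underlies Raz's
construction of elusive functions~\cite{ra10}; in those works the degree is
controlled by the depth of a circuit. Hilbert functions were used for Boolean
circuits by Smolensky~\cite{sm93}. Here the weights take the place of any
restriction on depth.

\paragraph{Summary of results}
\begin{itemize}
\item Element Distinctness needs parity branching programs of size
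$\Omega(n^{3/2}/\sqrt{\log n})$ (Theorem~\ref{thm:ed}). A variant of Indirect
Storage Access has complexity exactly of this order (Theorem~\ref{thm:tight}).
\item Another explicit function has nondeterministic programs of size $O(n)$ and
parity complexity $\Theta(n^{5/4})$ (Theorem~\ref{thm:tight}). So a polynomial
overhead is unavoidable in simulations of nondeterministic programs by parity
programs, such as Wigderson's~\cite{wi94}.
\item We extend the main theorem of~\cite{bgms16} in two ways
(Theorem~\ref{thm:limits}). The limit $O(n^{3/2}/\log n)$ holds for every lower
bound that is monotone in the subfunction counts of all sets of variables. The
limit of the graded method is $\Theta(n^{3/2}/\sqrt{\log n})$.
\item By a separate argument, one explicit function attains the bounds of
Table~\ref{tab} for limited nondeterminism (Theorem~\ref{thm:limited}). They
equal \Neci's deterministic bounds for $\Delta=O(\log n)$ and are superlinear for
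every $\Delta=o(n)$. The closest earlier result is due to Klauck~\cite{kl07},
whose bound for formulas is of order $n^2/(\Delta\log n)$.
\end{itemize}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Model} & \textbf{Limit of \Neci's method} & \textbf{This paper}\\
\hline
Parity branching programs &
$\Theta\bigl(\frac{n^{3/2}}{\log n}\bigr)$ &
$\Omega\bigl(\frac{n^{3/2}}{\sqrt{\log n}}\bigr)$\\
\hline
Programs with $\Delta$ guessed bits &
$\Theta\bigl(\frac{n^2}{2^\Delta(\log n-\Delta)\log n}\bigr)$ $(\star)$ &
$\Omega\bigl(\frac{n^2}{D\log(n/D)}\bigr)$\\
\hline
Formulas with $\Delta$ guessed bits &
$\Theta\bigl(\frac{n^2}{2^\Delta\log n}\bigr)$ $(\star)$ &
$\Omega\bigl(\frac{n^2}{D}\bigr)$\\
\hline
\end{tabular}
\caption{Size lower bounds for explicit functions, with $\Delta\le n/20$ and
$D=\Delta+\log n$. The middle column is from~\cite{bgms16}. The starred entries
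hold for small $\Delta$ and have dropped to $\Theta(n)$ by $\Delta=\log n$.}
\label{tab}
\end{table}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ is the logarithm to base $2$. The
integer with binary representation $x$ is $\bin(x)$.

\subsection{Subfunctions and their Hilbert function}

Let $f$ be a Boolean function on the variables $[n]$ and let $V\subseteq[n]$. An
assignment $\rho$ to $[n]\setminus V$ induces the \emph{subfunction}
$f|_\rho\colon\bits^V\to\bits$. As in~\cite{bgms16}, $s_V(f)$ is the set of these
subfunctions and $r_V(f)$ is their number. Clearly
$\log r_V(f)\le\min\{2^{|V|},n\}$.

\begin{definition}
For $a\in\bits^V$, let $e_a\colon s_V(f)\to\F_2$ be the map $g\mapsto g(a)$. For
$d\ge1$, let $r^{(d)}_V(f)$ be the dimension of the $\F_2$-span of all products
of at most $d$ of the maps $e_a$, the empty product included. The sequence
$\mathbf r_V(f)=(r_V^{(d)}(f))_{d\ge1}$ is the \emph{Hilbert function of $f$ on
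$V$}.
\end{definition}

This is the usual affine Hilbert function of the set of truth tables of the
subfunctions. Allowing factors $1+e_a$ does not change the span, so $f$ and
$\neg f$ have the same Hilbert function.

\begin{lemma}\label{lem:basic}
Let $f$ be a Boolean function, $V$ a set of its variables and $d\ge1$.
\begin{enumerate}
\item $r_V^{(d)}(f)\le\min\{r_V(f),2^{(|V|+1)d}\}$.
\item If $d\ge\log r_V(f)$, then $r_V^{(d)}(f)=r_V(f)$.
\item If $m$ members of $s_V(f)$ have exactly $d$ ones each, or exactly $d$ zeros
each, then $r_V^{(d)}(f)\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the maps are defined on a set of size $r_V(f)$, and there are at most
$(2^{|V|}+1)^d$ products.

For (2), let $T\subseteq s_V(f)$ be nonempty. Choose a point $a$ where the members
of $T$ disagree, keep those taking a least frequent value at $a$, and repeat
until one member is left. This gives a product of at most $\log|T|$ factors $e_a$
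or $1+e_a$ that equals $1$ on exactly one member of $T$. So no nonzero vector is
orthogonal to the span.

For (3), suppose the $m$ subfunctions have exactly $d$ ones. If $g$ is one of
them, then $\prod_{a:g(a)=1}e_a$ is $1$ on $g$ and $0$ on the other $m-1$. These
products are thus linearly independent. For zeros, pass to $\neg f$.
\end{proof}

\subsection{Hard functions: Element Distinctness and Indirect Word Comparison}

\begin{definition}
For $k\ge1$, $N=2^k$ and $n=2kN$, the \emph{Element Distinctness} function $\ED_n$
receives $N$ strings of $2k$ bits and equals $1$ when no two of them coincide.
\end{definition}

\begin{lemma}\label{lem:ed}
If $V$ holds the bits of one string, then $\log r_V^{(N-1)}(\ED_n)\ge k(N-1)$.
\end{lemma}

\begin{proof}
Give distinct values to the other $N-1$ strings. The subfunction vanishes exactly
on these values. There are $\binom{N^2}{N-1}\ge N^{N-1}$ such subfunctions, and
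Lemma~\ref{lem:basic}(3) applies.
\end{proof}

Our second function is a version of Indirect Storage Access in which the memory
holds words.

\begin{definition}
Let $k,w\ge1$. The input of the \emph{Indirect Word Comparison} function
$\IWC_{k,w}$ consists of
\begin{itemize}
\item a \emph{pointer} $p\in\bits^k$;
\item for each $q\in\bits^k$, a \emph{record} made of an address $a_q\in\bits^k$
and a word $y_q\in\bits^w$;
\item for each $a\in\bits^k$, a \emph{data word} $T[a]\in\bits^w$.
\end{itemize}
The value is $1$ if and only if $T[a_p]=y_p$. There are $k+(k+2w)2^k$ variables.
\end{definition}

\begin{lemma}\label{lem:iwc}
If $V$ holds the bits of one record, then
$\log r_V^{(d)}(\IWC_{k,w})\ge w\min\{d,2^k\}$ for all $d\ge1$.
\end{lemma}

\begin{proof}
Consider only the subfunctions for which the pointer selects this record. They
are the indicators of the graphs of all maps $T\colon\bits^k\to\bits^w$. Fix a set
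$A$ of $\min\{d,2^k\}$ addresses. For a map $\phi\colon A\to\bits^w$, the product
$\prod_{a\in A}e_{(a,\phi(a))}$ is $1$ exactly when $T$ extends $\phi$. On the
subfunctions considered, these $2^{w|A|}$ products have nonempty disjoint
supports, so they are linearly independent.
\end{proof}

\subsection{Computational models}

A \emph{branching program} is a directed graph with a start vertex and two sinks
$t_0,t_1$. Every vertex other than the sinks is labelled by a variable and has any
number of outgoing arcs, each labelled $0$ or $1$. An arc is \emph{consistent} with an input if its
label is the value of the variable at its tail. An \emph{accepting path} is a path
of consistent arcs from the start vertex to $t_1$. The \emph{size} is the number
of non-sink vertices.

A \emph{nondeterministic} program (NBP) accepts when there is an accepting path. A
\emph{parity} program ($\oplus$BP) accepts when the number of accepting paths is
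odd. The least sizes of such programs for $f$ are $\NBP(f)$ and $\PBP(f)$. As is
standard~\cite{we00,vo26}, parity programs are acyclic. This condition is not
spelled out in~\cite{bgms16}, and our proof uses it. We make no assumption on
layering, width, length or the number of reads. All programs constructed below are
acyclic.

\begin{remark}
Parity programs are also defined with literals on the edges and with unlabelled
edges allowed. Our lower bounds then hold, up to an additive $1$, for the number
of labelled edges, and so for the total number of edges. To see this, make each
labelled edge a vertex and add a start vertex. Join two vertices, or a vertex and $t_1$, when the number of
unlabelled paths between them is odd.
\end{remark}

A program is \emph{deterministic} if it is acyclic and each non-sink vertex has
exactly one outgoing arc with each label. \emph{Formulas} may use all binary
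gates, and their size is the number of non-constant leaves. A \emph{verifier} for
$f$ with $\delta$ guessed bits is a function $g$ such that
$f(x)=\bigvee_{z\in\bits^\delta}g(x,z)$. We write $\LNBP_\delta(f)$ and
$\LNBF_\delta(f)$ for the least size of a deterministic program, respectively a
formula, computing such a verifier.

\section{Parity Branching Program Lower Bounds via Hilbert Functions}
\label{sec:lower}

We start with a count of monomials. It is the classical generating function
estimate for integer partitions.

\begin{lemma}\label{lem:monomials}
Let $\sigma,d\ge1$. Consider finitely many indeterminates with positive integer
weights, at most $2\sigma$ of each weight. The weight of a monomial is the sum of
the weights of its factors, counted with multiplicity. Then at most
$2^{6\sigma\sqrt d}$ monomials have weight at most $d\sigma$.
\end{lemma}

\begin{proof}
For any $\beta>0$, the number of such monomials is at most
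\[
\sum_{\mu}e^{\beta(d\sigma-\mathrm{weight}(\mu))}
\le e^{\beta d\sigma}\prod_{\ell\ge1}(1-e^{-\beta\ell})^{-2\sigma},
\]
where $\mu$ ranges over all monomials. Moreover,
\[
-\sum_{\ell\ge1}\ln(1-e^{-\beta\ell})
=\sum_{j\ge1}\frac1{j(e^{\beta j}-1)}
\le\sum_{j\ge1}\frac1{\beta j^2}=\frac{\pi^2}{6\beta}.
\]
Taking $\beta=\pi/\sqrt{3d}$ gives the bound $\exp(2\pi\sigma\sqrt{d/3})$, and
$2\pi/\sqrt3<6\ln2$.
\end{proof}

The next lemma contains the main idea.

\begin{lemma}\label{lem:main}
Let $P$ be a $\oplus$BP computing $f$, and suppose that exactly $s$ vertices of
$P$ are labelled by variables in $V$. Then $r_V^{(d)}(f)\le2^{6(s+1)\sqrt d}$ for
all $d\ge1$.
\end{lemma}

\begin{proof}
List these vertices in topological order as $u_1,\dots,u_s$ and put
$u_{s+1}=t_1$. For $0\le i<j\le s+1$ and $c\in\bits$, introduce an indeterminate
$z_{i,j,c}$ of weight $j-i$. At most $2(s+1)$ indeterminates have any given
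weight.

For $a\in\bits^V$ and $i\in[s]$, let $c_i(a)$ be the value that $a$ gives to the
variable at $u_i$. Put $c_0(a)=0$. Define
\[
Q_a=\sum_{m\ge1}\ \sum_{0=i_0<i_1<\dots<i_m=s+1}\ \prod_{l=0}^{m-1}
z_{i_l,\,i_{l+1},\,c_{i_l}(a)}.
\]
The weights telescope, so every monomial of $Q_a$ has weight $s+1$.

Now let $\rho$ assign the variables outside $V$. Call a path a
\emph{$\rho$-path} if all its vertices but the last are labelled outside $V$ and
all its arcs are consistent with $\rho$. A path with no arc qualifies. Let
$z_{0,j,c}(\rho)$ be the number of $\rho$-paths from the start vertex to $u_j$. For
$i\ge1$, let $z_{i,j,c}(\rho)$ be the number of paths from $u_i$ to $u_j$ that
consist of an arc labelled $c$ followed by a $\rho$-path.

Cut an accepting path for the input $(a,\rho)$ at its visits to
$u_1,\dots,u_{s+1}$. These visits come in increasing order, and the pieces are of
the kinds just counted. Conversely, since $P$ is acyclic, every choice of
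consecutive pieces with the labels $c_i(a)$ forms an accepting path. Hence
$Q_a(z(\rho))$ is the number of accepting paths, and
\[
e_a(f|_\rho)=Q_a(z(\rho))\bmod 2.
\]

The polynomials $Q_a$ do not depend on $\rho$. Therefore, as a function of $\rho$,
every product of at most $d$ of the $e_a(f|_\rho)$ is an $\F_2$-linear combination
of the functions $\rho\mapsto\mu(z(\rho))\bmod2$, where $\mu$ is a monomial of
weight at most $d(s+1)$. The map $\rho\mapsto f|_\rho$ is onto $s_V(f)$, so
composing with it preserves dimensions. Lemma~\ref{lem:monomials} with
$\sigma=s+1$ completes the proof.
\end{proof}

Summing over the blocks of a partition gives the general bound.

\begin{theorem}\label{thm:graded}
For every Boolean function $f$, all disjoint sets of variables $V_1,\dots,V_p$ and
all $d_1,\dots,d_p\ge1$,
\[
\PBP(f)\ge\sum_{i=1}^p\Bigl(\frac{\log r_{V_i}^{(d_i)}(f)}{6\sqrt{d_i}}-1\Bigr).
\]
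\end{theorem}

By Lemma~\ref{lem:basic}(2), taking $d_i$ close to $\log r_{V_i}(f)$ recovers the
classical cost of order $\sqrt{\log r_{V_i}(f)}$ per block. For our hard functions a
smaller degree is enough.

\begin{theorem}\label{thm:ed}
For all sufficiently large $n$ of the form $2k2^k$,
\[
\PBP(\ED_n)\ge\frac{n^{3/2}}{17\sqrt{\log n}}.
\]
For all $k,w\ge1$, both $\IWC_{k,w}$ and its negation need $\oplus$BPs of size at
least $\frac16w2^{3k/2}-2^k$.
\end{theorem}

\begin{proof}
For $\ED_n$, take the $N$ strings as blocks and $d_i=N-1$. By Lemma~\ref{lem:ed},
\[
\PBP(\ED_n)\ge N\Bigl(\frac{k\sqrt{N-1}}6-1\Bigr)
=(1-o(1))\frac{n^{3/2}}{12\sqrt{2k}}.
\]
Since $k\le\log n$ and $12\sqrt2<17$, the first claim follows. For the second,
take the $2^k$ records as blocks and $d_i=2^k$, and use Lemma~\ref{lem:iwc}.
\end{proof}

\begin{remark}\label{rem:fields}
The bound for $\IWC_{k,w}$ holds over any field. Let the arcs of an acyclic
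program carry weights from a field, and let it accept when the sum over accepting
paths of the products of the weights is nonzero. Define $z(\rho)$ by weighted
sums. Then $Q_a(z(\rho))\ne0$ exactly when $f|_\rho(a)=1$. As in
Lemma~\ref{lem:basic}(3), the polynomials $\prod_{a:g(a)=1}Q_a$ are linearly
independent when $g$ ranges over the subfunctions with exactly $d$ ones. So there
are at most $2^{6(s+1)\sqrt d}$ such subfunctions. On a record there are at least $2^{wd}$
of them for $d=2^k$. This covers counting modulo any prime and, with unit weights over
$\mathbb Q$, acyclic NBPs.
\end{remark}

\section{An abstract formulation of the graded method}

In~\cite{bgms16}, a \emph{\Neci\ function} for a complexity measure $\M$ is a
non-decreasing map $b$ from positive to non-negative integers such that
$\M(f)\ge\sum_ib(r_{V_i}(f))$ for every $f$ and every partition $V_1,\dots,V_p$ of
its variables. \Neci's method consists of choosing $b$ and a partition. We widen
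this definition in two directions. The first keeps the subfunction counts and
gives up partitions and additivity.

\begin{definition}
A function $g$ \emph{dominates} $f$ if the variables of $f$ are among those of $g$
and $r_V(f)\le r_V(g)$ for every set $V$ of variables of $f$. A \emph{counting
bound} for $\M$ is a real-valued map $B$ on Boolean functions such that
$B(f)\le\M(f)$ for all $f$, and $B(f)\le B(g)$ whenever $g$ dominates $f$.
\end{definition}

The best bound given by \Neci's method is a counting bound, because a partition
for $f$ extends to one for $g$. The second direction keeps partitions and
additivity but uses the whole Hilbert function.

\begin{definition}
A \emph{graded \Neci\ function} for $\M$ is a map $b$ from bounded sequences of
positive integers to non-negative reals, non-decreasing for the termwise order,
such that $\M(f)\ge\sum_ib(\mathbf r_{V_i}(f))$ for every $f$ and every partition
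$V_1,\dots,V_p$ of its variables. We write $G^{\M}(n)$ for the supremum of these
sums over all such $b$, all functions $f$ of $n$ variables and all partitions.
\end{definition}

By Lemma~\ref{lem:basic}, $r_V(f)$ is the largest term of $\mathbf r_V(f)$, so the
graded method contains \Neci's. Theorem~\ref{thm:graded} says that
\begin{equation}\label{eq:b}
b\bigl((m_d)_{d\ge1}\bigr)=\max\Bigl\{0,\ \sup_{d\ge1}\frac{\log m_d}{6\sqrt d}-1\Bigr\}
\end{equation}
is a graded \Neci\ function for $\PBP$.

\subsection{A meta-result on the graded method}

In~\cite{bgms16}, limits on \Neci's method are deduced from upper bounds for
Indirect Storage Access. Indirect Word Comparison plays that part for the graded
method.

\begin{lemma}\label{lem:meta}
Suppose that $\M(\IWC_{k,w})\le c\,w2^{3k/2}$ for all $k,w\ge1$. Then
$G^{\M}(n)\le\sqrt8\,c\,n^{3/2}/\sqrt{\log n}$ for all $n\ge4$.
\end{lemma}

\begin{proof}
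Let $b$ be a graded \Neci\ function, $f$ a function of $n$ variables and $V$ a block of $v\ge1$
variables. Put $\mu=\min\{2^v,n\}$ and $w=v+1$. Let $k\ge1$ be least with
$w2^k\ge\mu$. By Lemma~\ref{lem:basic}(1),
\[
\log r_V^{(d)}(f)\le\min\{wd,\mu\}\le w\min\{d,2^k\}\qquad\text{for all }d\ge1.
\]
By Lemma~\ref{lem:iwc}, $\mathbf r_V(f)$ is thus termwise at most the Hilbert
function of $\IWC_{k,w}$ on each of its $2^k$ records. It follows that
$2^kb(\mathbf r_V(f))\le\M(\IWC_{k,w})$, so $b(\mathbf r_V(f))\le c\,w2^{k/2}$.

The choice of $k$ gives $w2^k\le2\max\{w,\mu\}$. Since $w\le2v\le2\mu$, we get
$w^22^k\le8v\mu$, and hence
\[
b(\mathbf r_V(f))\le\sqrt8\,c\,v\sqrt{\mu/v}.
\]
Finally,
\begin{equation}\label{eq:mu}
\mu/v\le n/\log n.
\end{equation}
This is clear for $v\ge\log n$. For $1\le v\le\log n$ it follows from the convexity
of $2^x/x$ and from $2\le n/\log n$. Summing over the blocks proves the lemma.
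\end{proof}

\section{Upper Bounds}

This section gives the two constructions needed for the limitation results.

\subsection{Indirect Word Comparison}

\begin{theorem}\label{thm:upper}
For all $k,w\ge1$, $\PBP(\IWC_{k,w})\le9w2^{3k/2}$. If $w\le2^k$, then
$\NBP(\neg\IWC_{k,w})\le9\sqrt w\,2^{3k/2}$.
\end{theorem}

\begin{proof}
We adapt the program for Indirect Storage Access in~\cite[Theorem~5.1]{bgms16}.
Let $J\subseteq[w]$ with $1\le|J|\le2^k$, and let $\varepsilon\in\bits$. Put
$R=\sqrt{|J|2^k}$ and $h=\lceil\log R\rceil$, so that $1\le h\le k$. The program
$P_{J,\varepsilon}$ works as follows.
\begin{enumerate}
\item Read the pointer $p$ and the first $h$ bits of $a_p$. This takes fewer than
$2^{k+h}$ vertices.
\item Guess the other $k-h$ bits, which gives an address $a$, and guess $j\in J$.
Forget $p$ and query the bit $c=T[a]_j$. This takes $|J|2^k$ vertices.
\item Forget the first $h$ bits of $a$ and guess $q\in\bits^k$. Remembering $(q,j,c)$,
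check the guessed address bits against the last $k-h$ bits of $a_q$, forgetting
each one once it is checked. Then check that bit $j$ of $y_q$ is
$c\oplus\varepsilon$. This takes fewer than $2^k\cdot2|J|\cdot2^{k-h+1}$ vertices.
\item Forget $j$ and $c$. Check that $q=p$, again forgetting each checked bit. This
takes fewer than $2^{k+1}$ vertices.
\end{enumerate}
Guesses are made by the arcs leaving the preceding query, so they need no
vertices. The size is at most $(2+1+4+2)R2^k=9\sqrt{|J|}\,2^{3k/2}$. All guesses but
$j$ are checked. So there is exactly one accepting path for each $j\in J$ with
$T[a_p]_j\oplus(y_p)_j=\varepsilon$, and there are no others.

The NBP $P_{[w],1}$ computes $\neg\IWC_{k,w}$. The $w$ programs $P_{\{j\},0}$,
connected in series, have one accepting path if $T[a_p]=y_p$ and none otherwise.
\end{proof}

\subsection{A function that dominates all others}

\begin{theorem}\label{thm:universal}
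For every sufficiently large $n$ there is a function $U_n$ that dominates every
function on $[n]$ and satisfies $\NBP(U_n),\PBP(U_n)\in O(n^{3/2}/\log n)$.
\end{theorem}

\begin{proof}
The function $U_n$ is a table lookup in which additional variables decide which of
$x_1,\dots,x_n$ form the address. Put $k=\lceil\frac12\log n\rceil$,
$a=\lceil3\log k\rceil$, $h=k-a$ and $H=2^{a+1}$.

\emph{A family of sets.} For $u\in[H]$ and $j\in[h]$, form $S_{u,j}\subseteq[n]$ by
taking each element independently with probability $\min\{1,24j/h\}$, and then adding
the element $1$. Say that $u$ is \emph{good} for a set $W\subseteq[n]$ of size $h$ if
$|S_{u,j}\cap W|\ge j$ for all $j$. By the Chernoff bound, this fails with
probability at most $\sum_{j\ge1}e^{-3j}<1/16$. So the probability that fewer than
$H/2$ indices are good for $W$ is at most $2^H16^{-H/2}=2^{-H}\le2^{-2k^3}$. There
are at most $n^h\le2^{2k^2}$ sets $W$. Also,
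\[
\Sigma=\sum_{u,j}2^{h-j}|S_{u,j}|
\]
has expectation at most $H2^h(48n/h+1)=O(n^{3/2}/\log n)$. We can therefore fix the
sets so that every $W$ has at least $2^a$ good indices and
$\Sigma=O(n^{3/2}/\log n)$.

\emph{Selectors.} A \emph{switch} on a set $S$ is a decision tree on fresh
variables that chooses some $i\in S$, followed by a query to $x_i$. It has two exits, one
for each answer, and fewer than $2|S|$ vertices. A \emph{selector} starts with a
complete binary tree of switches on $[n]$, of depth $a$. Each of its $2^a$ exits leads
to a decision tree on fresh variables that chooses some $u\in[H]$. For each $u$ there is a single
complete binary tree of switches of depth $h$, entered whenever $u$ is chosen. Its
$j$th level from the bottom consists of $2^{h-j}$ switches on $S_{u,j}$. A selector
is deterministic, has $2^{k+1}$ exits, and has size
$O(2^an+2^aH+\Sigma)=O(n^{3/2}/\log n)$.

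Given any $k$ variables of $[n]$, we can set the fresh variables so that the exit
reached is an injective function of these $k$ variables alone. Let the first tree
read $a$ of them, and let $W$ be the set of the other $h$. Send the $2^a$ outcomes to
distinct indices that are good for $W$. For each such $u$, choose distinct elements of
$S_{u,1}\cap W,\dots,S_{u,h}\cap W$ greedily in this order, and let level $j$ read
the $j$th one.

\emph{The function.} Take two selectors with disjoint sets of fresh variables, and a
further variable $T_{y,y'}$ for each pair of exits. The value of $U_n$ is $T_{y,y'}$,
where $y$ and $y'$ are the exits reached. By the previous paragraph, any function of
any $2k$ variables of $[n]$ can be obtained from $U_n$ by fixing the variables outside
$[n]$. For $V\subseteq[n]$ we thus have $r_V(U_n)=2^{2^{|V|}}$ if $|V|\le2k$, and
$r_V(U_n)\ge2^{2^{2k}}\ge2^n$ otherwise. So $U_n$ dominates every function on $[n]$.

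\emph{The program.} Run the first selector to find $y$, guess $y'$ and check that
$T_{y,y'}=1$. The check takes $2^{2k+2}=O(n)$ vertices. Then verify $y'$ by running
the second selector backwards. For this, use one vertex for each arc of that selector. The vertex
checks that the arc is consistent and passes to all arcs entering its tail, or to
$t_1$ if the tail is the start vertex. This part is entered at all arcs leading to
$y'$, and its size is twice that of the selector. The whole program has one accepting
path when $U_n=1$ and none otherwise.
\end{proof}

\section{Nondeterministic and Parity Branching Programs compared}

\Neci's method gives the same bounds, up to constant factors, for NBPs and for
$\oplus$BPs. The graded method separates the two models.

\begin{theorem}\label{thm:tight}
In each of the following statements, $n$ is the number of variables of $f$.
\begin{enumerate}
\item For $f=\neg\IWC_{k,k}$, we have $\PBP(f)\in\Theta(n^{3/2}/\sqrt{\log n})$ and
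$\NBP(f)\in O(n^{3/2}/\log n)$.
\item For $f=\neg\IWC_{k,2^k}$, we have $\PBP(f)\in\Theta(n^{5/4})$ and
$\NBP(f)\in O(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A $\oplus$BP is negated by adding a start vertex with arcs of both labels to the old
start vertex and to $t_1$. So for $k\le w\le2^k$, Theorems~\ref{thm:ed}
and~\ref{thm:upper} give $\PBP(\neg\IWC_{k,w})=\Theta(w2^{3k/2})$ and
$\NBP(\neg\IWC_{k,w})=O(\sqrt w\,2^{3k/2})$. In this range $n=\Theta(w2^k)$. Now put
$w=k$ and $w=2^k$.
\end{proof}

By Remark~\ref{rem:fields}, the second function also shows that complementing an
acyclic NBP of size $O(n)$ may require an acyclic NBP of size $\Omega(n^{5/4})$.

We can now determine the limits of both extensions of \Neci's method. The first
part of the next theorem contains Theorem~6.4 of~\cite{bgms16}.

\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item Every counting bound $B$ for $\NBP$ or for $\PBP$ satisfies
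$B(f)\in O(n^{3/2}/\log n)$ for all functions $f$ of $n$ variables, with an absolute
constant.
\item $G^{\PBP}(n)\in\Theta(n^{3/2}/\sqrt{\log n})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), $B(f)\le B(U_n)\le\M(U_n)$, where $\M$ is the measure in question, and
Theorem~\ref{thm:universal} applies.

For (2), the upper bound follows from Lemma~\ref{lem:meta} and
Theorem~\ref{thm:upper}. For the lower bound, take the largest $k$ with $2k2^k\le n$, so that
$2k2^k\ge n/4$. Pad Element Distinctness with unused variables, which does not
change its subfunctions on the strings. The function~\eqref{eq:b} then gives the bound
computed in Theorem~\ref{thm:ed}.
\end{proof}

\begin{remark}
This answers the closing question of~\cite{bgms16} for parity programs. Let
$b(m)=\lfloor c\sqrt{\log m\,\log\log m}\rfloor$ for $m\ge4$, and $b(m)=0$ otherwise. On
a block of $v$ variables, with $\mu=\min\{2^v,n\}$, the value of $b$ is at most
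$c\sqrt{\mu v}$. By~\eqref{eq:mu}, the sum over any partition is at most
$c\,n^{3/2}/\sqrt{\log n}$. So for a small enough $c>0$, Theorem~\ref{thm:ed} makes $b$ a valid
\Neci\ function for the class of Element Distinctness functions. By contrast, \Neci\ functions valid
for all Boolean functions are $O(\sqrt{\log m})$~\cite[Proposition~6.3]{bgms16}.
\end{remark}

\section{Limited Nondeterministic Branching Programs and Formulas}

Some guess accepts at least a $2^{-\delta}$ fraction of the accepted inputs. We therefore need
subfunctions that can still be told apart after most of their ones are lost. This is also
the idea behind Klauck's bound~\cite{kl07}. We obtain such subfunctions on shorter
blocks by using small bias, whose connection with \Neci's method was shown by
Bogdanov~\cite{bo18}. The function is the powering generator of Alon, Goldreich,
H\aa stad and Peralta~\cite{aghp92}.

\begin{definition}
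Identify the field $\F_{2^{2m}}$ with $\F_2^{2m}$ by a choice of basis. For
$x\in\bits^m$ and $y=(\alpha,\beta)\in\F_{2^{2m}}^2$, let
$\POW_m(x,y)=p_y(x)=\langle\alpha^{\bin(x)},\beta\rangle$, where $\alpha^0=1$ and the inner product is
over $\F_2$. This is a function of $n=5m$ variables, computable in polynomial time.
\end{definition}

\begin{lemma}\label{lem:cover}
Let $C\subseteq\bits^m$ have size $2^t$, with $t\ge4$. Let $\mathcal A$ be a family of
subsets of $C$, each of size at least $m$. Suppose that $p_y^{-1}(1)$ contains a member
of $\mathcal A$ whenever $p_y$ has at least $2^{t-2}$ ones in $C$. Then
$|\mathcal A|\ge2^{m-2}$.
\end{lemma}

\begin{proof}
Choose $y$ uniformly at random. For a nonempty $A\subseteq\bits^m$, the polynomial
$\sum_{x\in A}\alpha^{\bin(x)}$ is nonzero and has degree less than $2^m$. Hence
\[
0\le\mathbb E\,(-1)^{\sum_{x\in A}p_y(x)}
=\Pr\Bigl[\sum_{x\in A}\alpha^{\bin(x)}=0\Bigr]\le2^{-m}.
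\]
Expanding $\prod_{x\in A}\frac12(1-(-1)^{p_y(x)})$ shows that each $A\in\mathcal A$ lies
in $p_y^{-1}(1)$ with probability at most $2^{-|A|}+2^{-m}\le2^{1-m}$.

On the other hand, $Z=\sum_{x\in C}(-1)^{p_y(x)}$ satisfies
$\mathbb EZ^2\le2^t+2^{2t-m}\le2^{t+1}$. If $p_y$ has fewer than $2^{t-2}$ ones in $C$,
then $Z>2^{t-1}$, which has probability at most $2^{3-t}\le1/2$. So
$|\mathcal A|\,2^{1-m}\ge1/2$.
\end{proof}

\begin{theorem}\label{thm:limited}
Let $n=5m$, $0\le\delta\le n/20$ and $D=\delta+\log n$. Then, with absolute constants,
\[
\LNBF_\delta(\POW_m)\in\Omega\Bigl(\frac{n^2}{D}\Bigr)
\qquad\text{and}\qquad
\LNBP_\delta(\POW_m)\in\Omega\Bigl(\frac{n^2}{D\log(n/D)}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $u=\delta+\lceil\log m\rceil+2$. Then $u=\Theta(D)$, and $u\le m/2$ for large $m$.
Choose at least $m/(4u)$ disjoint blocks of $t=2u$ variables of $x$. Let $V$ be one
of them, and let $C$ be the set of strings $x$ that vanish outside $V$. Let $g$ be a
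verifier. If $p_y$ has at least $2^{t-2}$ ones in $C$, then for some guess $z$ the
set
\[
A_{y,z}=\{x\in C\mid g(x,y,z)=1\}\subseteq p_y^{-1}(1)
\]
has at least $2^{t-2-\delta}\ge2^um$ elements.

\emph{Formulas.} Each $A_{y,z}$ is the set of ones of a subfunction of $g$ on $V$, so
Lemma~\ref{lem:cover} gives $r_V(g)\ge2^{m-2}$. \Neci's theorem says that a formula for
$g$ has size at least $\frac14\sum_i\log r_{V_i}(g)$, for any disjoint blocks with
$r_{V_i}(g)\ge4$ (see~\cite[Proposition~8.1]{bgms16}). The size is thus at least
$m(m-2)/(16u)$.

\emph{Branching programs.} Take a deterministic program for $g$ with $s$ vertices
labelled in $V$. Since $r_V(g)>2$, we have $s\ge1$. Put $L_0=\lceil(4m/u)^2\rceil$. We
show that
\begin{equation}\label{eq:s}
s\ge\frac{m-2}{3\log(L_0+1)}.
\end{equation}
Summing over the blocks then proves the theorem. We may assume that $s\le m$.

Cut a topological order of the $s$ vertices into $q=\lceil s/L\rceil$ intervals of
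length at most $L=\min\{s,L_0\}$. Fixing all variables outside $V$ leaves a
deterministic program on these vertices. The \emph{trace} of an input records, for
each interval, the first vertex visited in it or the fact that none is visited. There
are at most $(L+1)^q\le2^u$ traces. Indeed, if $q=1$ then $L+1\le m+1\le2^u$. Otherwise
$L=L_0$ and $q\le2m/L$, so $q\log(L+1)\le(2m/L)\cdot2\sqrt L\le u$.

Hence, if $|A_{y,z}|\ge2^um$, then at least $m$ of its elements share a trace. Let
$\mathcal A$ consist of all sets of size at least $m$ of the form
$\{x\in A_{y,z}\mid x\text{ has trace }\tau\}$. By Lemma~\ref{lem:cover},
$|\mathcal A|\ge2^{m-2}$.

Such a set is determined by $\tau$ and by one symbol for each of the $2s$ arcs of the
restricted program. If the arc stays in its interval, the symbol is its head. If its
head is the next vertex listed in $\tau$ after that interval, or is $t_1$ when there is no such vertex, the
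symbol is ``continue''. Otherwise it is ``fail''. An input belongs to the set exactly when, from each vertex
listed in $\tau$, it leaves the interval along a ``continue'' arc. There are at most $L+1$ possible symbols
per arc. So $|\mathcal A|\le(L+1)^{q+2s}\le(L_0+1)^{3s}$, and~\eqref{eq:s} follows.
\end{proof}

\section{Conclusion}

For parity branching programs, $n^{3/2}/\log n$ is the limit of monotone arguments based on the number of
subfunctions. The algebraic relations among the entries of their truth
tables carry more information. Using them, we raised the explicit lower bound to
$n^{3/2}/\sqrt{\log n}$ and separated parity from nondeterministic programs by a
polynomial factor.

We have not improved the exponent $3/2$, and Theorem~\ref{thm:limits} shows that the
graded method cannot do so. Our weights come from a topological order, so the proof
does not apply to span programs. We also leave the deterministic bounds of \Neci\
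unchanged, and we do not know whether the bounds of Theorem~\ref{thm:limited} are tight
for $\POW_m$. The parity complexity of Element Distinctness itself remains open. Its
$N$ blocks must all be checked on the same input, which no argument treating one block
at a time takes into account.

\end{document}
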